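\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Benjamin-Ono Equation with Rational Initial Data:\\
A Short Proof of the Determinant Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blackstone, Gassot, G\'erard, and Miller expressed the solution of the
Benjamin-Ono equation with rational initial data through a ratio of
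determinants of contour integrals. We give a short proof of their theorem,
including its logarithmic-derivative form and the nonvanishing of the
denominator. Liouville's theorem, applied to the kernel of a linear
Schr\"odinger propagator, produces a first-order differential equation.
Integrating this equation along the contours gives the formula, and the
denominator is controlled by recognizing it as a Wronskian. We use neither
G\'erard's resolvent formula nor the method of steepest descent. The only
result on the nonlinear equation that we assume is well-posedness for smooth
data.
\end{abstract}

\noindent\textbf{Key words.} Benjamin-Ono equation, rational initial data,
Schr\"odinger propagator, Wronskian

\noindent\textbf{AMS subject classifications.} 35C05, 35Q51, 37K10

\section{Introduction}

Long internal waves in a deep stratified fluid are modeled by the
Benjamin-Ono equation \cite{Benjamin,Ono}
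\begin{equation}\label{eq:BO}
\partial_tu+\partial_x(u^2)=\epsilon\,\partial_x|D_x|u,
\qquad (t,x)\in\R^2,\quad\epsilon>0,
\end{equation}
in which $u$ is real and $|D_x|$ is the Fourier multiplier with symbol
$|\xi|$. For every integer $k\ge2$ and every real $u_0\in H^k(\R)$, this
equation has a unique solution $u\in C(\R;H^k(\R))$ with $u(0,\cdot)=u_0$
\cite{Saut,ABFS}.

The integrable structure of \eqref{eq:BO} goes back to the Lax pair of
Nakamura \cite{Nakamura} and of Bock and Kruskal \cite{BK}. Miller and Wetzel
\cite{MW} found that the scattering data of a rational potential can be
computed from finitely many contour integrals. Later, G\'erard \cite{Gerard}
represented the solution for general data by the resolvent of an unbounded
operator on the Hardy space. Blackstone, Gassot, G\'erard, and Miller
\cite{BGGM} evaluated this resolvent for the data
\begin{equation}\label{eq:data}
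u_0(x)=\sum_{n=1}^N\left(\frac{c_n}{x-p_n}+\frac{c_n^*}{x-p_n^*}\right),
\qquad c_n\in\C,\quad p_1,\dots,p_N\in\C_+\text{ distinct},
\end{equation}
and arrived at a determinant formula. Here $\C_\pm$ are the open upper and
lower half-planes and $^*$ is complex conjugation. The formula has since been
applied to long-time asymptotics \cite{GGM1}, and it is presented, again as a
reduction of the resolvent formula, in the survey \cite[Theorem 2.4]{GGM2}.

Our purpose is to derive the determinant formula directly from \eqref{eq:BO}.
To state it, we need the cuts and contours of \cite{BGGM}.

\begin{definition}[Cut plane]
Fix $0<\delta<\min_n\Im p_n$. Let $\Gamma_1,\dots,\Gamma_N$ be disjoint simple
piecewise-smooth curves in $\{\Im z>-\delta\}$, with $\Gamma_n$ joining $p_n$
to infinity in the direction $\arg z=3\pi/4$. The numbering is chosen to run
from left to right near infinity. Put $\bar\Gamma_n:=p_n^*-[0,\infty)$, and let
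$\Omega$ be the complement of these $2N$ cuts.
\end{definition}

The domain $\Omega$ is simply connected. For $t>0$ we define on it
\[
h(z):=\frac{(z-x)^2}{4t}+\sum_{n=1}^N\bigl[c_n\log(z-p_n)+c_n^*\log(z-p_n^*)\bigr],
\qquad E(z):=\ee^{-\ii h(z)/\epsilon},
\]
the logarithms being principal for large negative $z$. Thus
$h'(z)=(z-x)/(2t)+u_0(z)$.

\begin{definition}[Integration paths]
Call $n$ \emph{exceptional} if $\ii c_n/\epsilon\in\{-1,-2,\dots\}$. The
contours $C_0,\dots,C_N$ run in $\Omega$, and each starts at infinity in the
direction $\arg z=3\pi/4$, on the left of $\Gamma_1$. The contour $C_0$ ends at
infinity in the direction $\arg z=-\pi/4$. For exceptional $n$, $C_n$ ends at
$p_n$. For every other $n\ge1$, $C_n$ passes counterclockwise around
$\Gamma_1,\dots,\Gamma_n$ and no other cut, and returns to infinity in the
direction $\arg z=3\pi/4$.
\end{definition}

For exceptional $n$, $E$ continues holomorphically across $\Gamma_n$ and
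$E(p_n)=0$. We may therefore define column vectors in $\C^{N+1}$, with entries
indexed by $j=0,\dots,N$, by
\[
\mathbf a:=\Bigl(\int_{C_j}u_0E\,\dd z\Bigr)_j,\qquad
\mathbf b_0:=\Bigl(\int_{C_j}E\,\dd z\Bigr)_j,\qquad
\mathbf b_n:=\Bigl(\int_{C_j}\frac{E\,\dd z}{z-p_n}\Bigr)_j\quad(1\le n\le N).
\]
With $e_n:=\ee^{\ii(x-p_n)^2/(4t\epsilon)}$, they form three matrices depending
on $(t,x)$:
\[
\mathbf A:=[\mathbf a,\mathbf b_1,\dots,\mathbf b_N],\qquad
\mathbf B:=[\mathbf b_0,\mathbf b_1,\dots,\mathbf b_N],\qquad
\overline{\mathbf B}:=[\mathbf b_0,e_1\mathbf b_1,\dots,e_N\mathbf b_N].
\]
Let $\Pi$ be the orthogonal projection of $L^2(\R)$ onto the Hardy space
$L^2_+(\R)$ of functions with Fourier support in $[0,\infty)$. We identify such
functions with their holomorphic extensions to $\C_+$.

\begin{theorem}[Determinant formula of \cite{BGGM}]\label{thm:main}
Let $\epsilon>0$ and let $u$ solve \eqref{eq:BO} with the data
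\eqref{eq:data}. For all $t>0$ and $\Im x\ge0$, both $\det\mathbf B(t,x)$ and
$\det\overline{\mathbf B}(t,x)$ are nonzero, and
\begin{equation}\label{eq:main}
\Pi u(t,x)=\frac{\det\mathbf A(t,x)}{\det\mathbf B(t,x)}
=\ii\epsilon\,\frac{\partial}{\partial x}\log\det\overline{\mathbf B}(t,x).
\end{equation}
For real $x$, the solution is $u(t,x)=2\Re\Pi u(t,x)$.
\end{theorem}

\begin{remark}[Comparison with the original proof]
In \cite{BGGM}, the resolvent formula is reduced to a first-order differential
equation, and $N+1$ contour conditions are shown to be \emph{sufficient} for a
solution to lie in the Hardy space. Holomorphy at the poles requires four
cases, depending on $\ii c_n/\epsilon$, and decay requires Watson's lemma along
steepest-descent paths. A second asymptotic analysis shows that
$\det\mathbf B\not\equiv0$. Here a bounded holomorphic solution is available
from the start. Only the \emph{necessity} of the contour conditions is then
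needed, and this is the fundamental theorem of calculus. A Wronskian replaces
the second asymptotic analysis, and a Duhamel series replaces the resolvent
formula. A reader who accepts that formula, as \cite{BGGM} does, can use
Remark~\ref{rem:Gerard} in place of Sections~\ref{sec:kernel}
and~\ref{sec:Liouville}. The application to scattering in \cite{BGGM} is not
treated here.
\end{remark}

\begin{remark}[Origin of the ingredients]
From \cite{BGGM} we retain the differential equation \eqref{eq:ODE} (in an
equivalent form), its integrating factor, the differentiation of columns in
Section~\ref{sec:tau}, and the observation that regularity of $\Pi u$ forbids
isolated zeros of the denominator. Identity \eqref{eq:Lax} is the Lax pair of
\cite{Nakamura,BK}, written with two nonstationary Schr\"odinger operators as
in the work of Dobrokhotov and Krichever \cite{DK}. The series \eqref{eq:series}
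is the classical one for potentials that are Fourier transforms of measures,
going back to It\^o \cite{Ito} and to Albeverio and H{\o}egh-Krohn \cite{AHK}.
The passage from Laplace to Cauchy transforms in Section~\ref{sec:Wronskian} is
the usual Borel transform argument.
\end{remark}

Section~\ref{sec:ODE} establishes the differential equation.
Section~\ref{sec:formulae} deduces Theorem~\ref{thm:main} from it.

\section{A differential equation from the Schr\"odinger propagator}
\label{sec:ODE}

The function $\epsilon^{-1}u(t/\epsilon,x)$ solves \eqref{eq:BO} with
dispersion coefficient $1$ and initial residues $c_n/\epsilon$. At time
$\epsilon t$ it has the same $E$, contours, $\mathbf B$, and
$\overline{\mathbf B}$ as $u$ has at time $t$, while its column $\mathbf a$ is
divided by $\epsilon$. We therefore take $\epsilon=1$ from now on. We fix $t>0$
and write $w:=\Pi u$. Since $u_0\in H^\infty:=\bigcap_kH^k(\R)$, both $u$ and
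$w$ belong to $C^1(\R;H^\infty)$.

The goal of this section is the following statement.

\begin{proposition}\label{prop:ODE}
For each $x\in\C_+$ there is a bounded holomorphic function $F$ on $\C_+$ such
that
\begin{equation}\label{eq:ODE}
\ii F'(y)+h'(y)F(y)=\frac{y-x}{2t}+w(t,x)+\sum_{n=1}^N\frac{c_nF(p_n)}{y-p_n}.
\end{equation}
\end{proposition}

We first describe the idea. The function $F$ is the kernel of the Schr\"odinger
propagator with potential $2\partial_yw$, divided by the free kernel. It is
holomorphic in $\C_+$ because the potential has only positive frequencies. The
Lax pair expresses $\ii F'+h'F$ through a second kernel, which is holomorphic in
$\C_-$. For rational $u_0$, this forces $\ii F'+h'F$ to be rational.

\subsection{The kernel of the propagator}\label{sec:kernel}

Let $V\in C([0,t];H^\infty)$, and normalize the Fourier transform by
$V(s,y)=\int_\R\ee^{\ii\xi y}\widehat V(s,\xi)\,\dd\xi$. Define
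\begin{equation}\label{eq:series}
F_V(y,x):=1+\sum_{n\ge1}(-1)^n\int_{0<s_1<\dots<s_n<t}\int_{\R^n}
\ee^{\ii q_n}\prod_{j=1}^n\ee^{\ii\xi_j\lambda(s_j)}\widehat V(s_j,\xi_j)
\,\dd\xi\,\dd s,
\end{equation}
where
\[
\lambda(s):=\Bigl(1-\frac st\Bigr)y+\frac st\,x,\qquad
q_n:=\sum_{j,l=1}^n\min(s_j,s_l)\Bigl(1-\frac{\max(s_j,s_l)}t\Bigr)\xi_j\xi_l\in\R.
\]

\begin{lemma}\label{lem:kernel}
\textup{(i)} $F_V$ and its first derivatives are bounded and continuous on
$\R^2$. If $\widehat V$ is supported in $\pm\xi\ge0$, they extend to bounded
continuous functions on $\overline{\C_\pm}\times\overline{\C_\pm}$, holomorphic
in each variable in $\C_\pm$.

\textup{(ii)} For $g\in C_c^\infty(\R)$, the problem
$\psi_s=\ii\psi_{yy}+V\psi$, $\psi(t,\cdot)=g$, has a unique solution in
$C^1([0,t];H^\infty)$, and
\[
\psi(0,y)=\int_\R k(y-x)F_V(y,x)g(x)\,\dd x,\qquad
k(y):=\frac{\ee^{\ii\pi/4}}{\sqrt{4\pi t}}\,\ee^{-\ii y^2/(4t)}.
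\]
\end{lemma}

\begin{proof}
(i) As $\lambda(s)$ is a convex combination of $x$ and $y$, we have
$|\ee^{\ii\xi_j\lambda(s_j)}|\le1$ on the support of the integrand in each
case. A derivative in $x$ or $y$ contributes a factor of modulus at most
$\sum_j|\xi_j|\le\prod_j(1+|\xi_j|)$. So the $n$th term and its first
derivatives are bounded by $M^n/n!$, where
$M:=\int_0^t\int_\R(1+|\xi|)|\widehat V|\,\dd\xi\,\dd s<\infty$. The claims
follow by uniform convergence.

(ii) The function $\chi(s):=\ee^{-\ii s\partial_y^2}\psi(s)$ has to solve
$\chi'=\widetilde V(s)\chi$, where
$\widetilde V(s):=\ee^{-\ii s\partial_y^2}V(s)\ee^{\ii s\partial_y^2}$ is
bounded and strongly continuous on every $H^k$. Picard iteration gives
existence, uniqueness, and
\[
\psi(0)=\sum_{n\ge0}(-1)^n\int_{0<s_1<\dots<s_n<t}
\widetilde V(s_1)\cdots\widetilde V(s_n)\chi(t)\,\dd s,
\qquad\chi(t)=\ee^{-\ii t\partial_y^2}g=k*g.
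\]
Now $\widetilde V(s)=\int_\R\widehat V(s,\xi)T_{s,\xi}\,\dd\xi$, where by
Galilean invariance
\[
T_{s,\xi}\phi(y):=\ee^{-\ii s\partial_y^2}\ee^{\ii\xi y}\ee^{\ii s\partial_y^2}\phi(y)
=\ee^{\ii\xi y+\ii s\xi^2}\phi(y+2s\xi).
\]
Expanding the square in $k(y+2s\xi-x)$ shows that
\[
T_{s,\xi}\bigl[k(\cdot-x)\phi\bigr](y)
=k(y-x)\,\ee^{\ii\xi\lambda(s)+\ii s(1-s/t)\xi^2}\phi(y+2s\xi).
\]
The shift $y\mapsto y+2s_j\xi_j$ adds $2s_j(1-s_l/t)\xi_j$ to $\lambda(s_l)$.
Hence, by induction,
\[
T_{s_1,\xi_1}\cdots T_{s_n,\xi_n}\bigl[k(\cdot-x)\bigr](y)
=k(y-x)\,\ee^{\ii q_n}\prod_{j=1}^n\ee^{\ii\xi_j\lambda(s_j)}.
\]
The bound in (i) justifies Fubini's theorem, which gives the result.
\end{proof}

\subsection{Application of Liouville's theorem}\label{sec:Liouville}

\begin{proof}[Proof of Proposition~\ref{prop:ODE}]
Regard $u$ and $w$ as functions of $(s,y)\in[0,t]\times\R$, and set
\[
V_+:=2w_y,\qquad V_-:=-2w_y^*,\qquad
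S_\pm:=\partial_s-\ii\partial_y^2-V_\pm,\qquad \ell:=\ii\partial_y+u.
\]
Since $u=w+w^*$, the product rule gives
\begin{equation}\label{eq:Lax}
S_-\ell-\ell S_+=u_s+2uu_y+\ii(w-w^*)_{yy}=0,
\end{equation}
the last equality being \eqref{eq:BO}. So if $S_+\psi=0$ and
$\psi(t)=g\in C_c^\infty(\R)$, then $\ell\psi$ is annihilated by $S_-$ and has
final value $\ii g'+u(t)g\in C_c^\infty(\R)$. With $F_\pm:=F_{V_\pm}$,
Lemma~\ref{lem:kernel}(ii) yields
\[
(\ii\partial_y+u_0(y))\int_\R k(y-x)F_+g\,\dd x
=\int_\R k(y-x)F_-\,(\ii g'+u(t,x)g)\,\dd x.
\]
Integrate by parts on the right and use
$\ii k'(y-x)=k(y-x)(y-x)/(2t)$. As $g$ is arbitrary,
\begin{equation}\label{eq:match}
\ii\partial_yF_++h'(y)F_+
=-\ii\partial_xF_-+\Bigl(\frac{y-x}{2t}+u(t,x)\Bigr)F_-,\qquad x,y\in\R.
\end{equation}

Fix $x\in\R$ and put $F:=F_+(\cdot,x)$. By Lemma~\ref{lem:kernel}(i), the right
side of \eqref{eq:match} is holomorphic for $y\in\C_-$. The left side is
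holomorphic in $\C_+$ except for simple poles at the $p_n$, with residues
$c_nF(p_n)$. Both sides are continuous up to $\R$ and $O(|y|)$ at infinity. By
the theorems of Morera and Liouville,
\[
P(y):=\ii F'(y)+h'(y)F(y)-\frac{y-x}{2t}-\sum_{n=1}^N\frac{c_nF(p_n)}{y-p_n}
\]
is a polynomial of degree at most one.

We identify $P$ by taking $y=\ii R$ with $R\to+\infty$. From
$\widehat w(s,\xi)=\widehat w(0,\xi)+\int_0^s\partial_\sigma\widehat w(\sigma,\xi)\,\dd\sigma$
we see that $\widehat w$ is continuous in $s$ for almost every $\xi$, and that
$m(\xi):=\sup_{0\le s\le t}|\widehat w(s,\xi)|$ is integrable. Moreover
$\widehat V_+=2\ii\xi\widehat w$, and for $\xi>0$,
\[
\int_0^t\xi\,\bigl|\ee^{\ii\xi\lambda(s)}\bigr|\,\dd s
=\int_0^t\xi\,\ee^{-R\xi(t-s)/t}\,\dd s\le\frac tR.
\]
The $n$th term of \eqref{eq:series} is thus at most $(2t\|m\|_{L^1}/R)^n/n!$ in
modulus. Keeping only the term $n=1$, we obtain
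\[
\frac{\ii R}{2t}\bigl(F(\ii R)-1\bigr)
=\int_0^\infty\!\!\int_0^t\frac{R\xi}{t}\,\ee^{-R\xi(t-s)/t}\,
\ee^{\ii\xi sx/t+\ii s(1-s/t)\xi^2}\,\widehat w(s,\xi)\,\dd s\,\dd\xi+O(R^{-1}).
\]
The inner integral is bounded by $m(\xi)$. Its weight is an approximate
identity at $s=t$, so it tends to $\ee^{\ii\xi x}\widehat w(t,\xi)$. By
dominated convergence the right side tends to $w(t,x)$. Also $u_0(\ii R)\to0$,
and $F'(\ii R)\to0$ by Cauchy's estimate. Therefore
\[
P(\ii R)=\frac{\ii R-x}{2t}\bigl(F(\ii R)-1\bigr)+o(1)\longrightarrow w(t,x),
\]
and $P$ is the constant $w(t,x)$. This is \eqref{eq:ODE} for real $x$. With
$F=F_+(\cdot,x)$ and $y$ fixed, both sides of \eqref{eq:ODE} are holomorphic
for $x\in\C_+$ and continuous up to $\R$. The identity therefore holds for
$x\in\C_+$ as well.
\end{proof}

\begin{remark}[The route through the resolvent formula]\label{rem:Gerard}
The formula of \cite{Gerard}, written out as in \cite[Sections 2--3]{BGGM},
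provides for each $x\in\C_+$ a function $f\in L^2_+(\R)$ with
\[
(y-x)f+2\ii tf'+2t\,\Pi(u_0f)=\Pi u_0-w(t,x).
\]
Since $\Pi(u_0f)=u_0f-\sum_nc_nf(p_n)/(y-p_n)$ and
$\Pi u_0=u_0-\sum_nc_n/(y-p_n)$, the function $F:=1-2tf$ satisfies
\eqref{eq:ODE}. It is bounded on each half-plane $\Im y\ge\eta>0$, and no
other bound is used below.
\end{remark}

\section{From the differential equation to the determinant formul\ae}
\label{sec:formulae}

Far out in narrow sectors about $\arg z=3\pi/4$ and $\arg z=-\pi/4$, every
branch of $E$ is holomorphic and has Gaussian decay. By Cauchy's theorem, we may
move the cuts $\Gamma_n$ and the contours together in these sectors without
changing any integral. We thus assume that their unbounded ends are rays
parallel to the line $\ee^{3\pi\ii/4}\R$. Then, for some constant $c$ and all
large $z\in\Omega$,
\begin{equation}\label{eq:Ebound}
|E(z)|\le|z|^c\exp\Bigl(\frac{\Re(z-x)\,\Im(z-x)}{2t}\Bigr).
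\end{equation}
In particular, $E$ tends to zero at both ends of every $C_j$. The entries of
$\mathbf A$ and $\mathbf B$ are entire in $x$ and may be differentiated under
the integral sign.

\subsection{The ratio of determinants}

\begin{lemma}\label{lem:ratio}
For $\Im x\ge0$ we have $\det\mathbf A(t,x)=w(t,x)\det\mathbf B(t,x)$.
\end{lemma}

\begin{proof}
By continuity we may assume $x\in\C_+$. Take $F$ from
Proposition~\ref{prop:ODE}. The linear equation \eqref{eq:ODE} has holomorphic
coefficients in the simply connected domain
$\{\Im z<\delta\}\setminus\bigcup_n\bar\Gamma_n$, so $F$ continues
holomorphically to $\C\setminus\bigcup_n\bar\Gamma_n$. Using $\ii E'=h'E$, we
can rewrite \eqref{eq:ODE} on $\Omega$ as
\begin{equation}\label{eq:exact}
\ii\frac{\dd}{\dd z}\bigl[(F-1)E\bigr]
=\Bigl(w(t,x)-u_0(z)+\sum_{n=1}^N\frac{c_nF(p_n)}{z-p_n}\Bigr)E.
\end{equation}

We claim that the right side integrates to zero over each $C_j$. At the ends in
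the direction $3\pi/4$, and at an exceptional endpoint $p_n$, $F$ is bounded and
$E\to0$, so there is no boundary term. It remains to consider the outgoing end
of $C_0$. Let $\eta:=\frac12\Im x>0$. For large $R$, \eqref{eq:Ebound} shows that
the right side of \eqref{eq:exact} decays exponentially in $|z|$ throughout the
quadrant $\{\Re z\ge R,\ \Im z\le\eta\}\subset\Omega$. We may therefore deform
this end onto the ray $\ii\eta+[R,\infty)$. There $F$ is again bounded and
$E\to0$, which proves the claim.

The $N+1$ identities so obtained say that
\[
\mathbf a=w(t,x)\,\mathbf b_0+\sum_{n=1}^Nc_nF(p_n)\,\mathbf b_n.
\]
Substituting this for the first column of $\mathbf A$ finishes the proof.
\end{proof}

\subsection{The logarithmic derivative}\label{sec:tau}

We have $\ii\partial_xE=(x-z)E/(2t)=(u_0-h')E$ and $\int_{C_j}h'E\,\dd z=0$.
Together with $\ii\partial_xe_n=(p_n-x)e_n/(2t)$, this gives
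\[
\ii\partial_x\mathbf b_0=\mathbf a,\qquad
\ii\partial_x(e_n\mathbf b_n)=-\frac{e_n}{2t}\,\mathbf b_0\quad(1\le n\le N).
\]
Let $\tau:=\det\overline{\mathbf B}=e_1\cdots e_N\det\mathbf B$. When $\tau$ is
differentiated column by column, only the first column contributes. By
Lemma~\ref{lem:ratio},
\begin{equation}\label{eq:tau}
\ii\partial_x\tau=e_1\cdots e_N\det\mathbf A=w\tau,\qquad\Im x\ge0.
\end{equation}
Since $w(t,\cdot)$ is holomorphic in $\C_+$ and continuous up to $\R$, it
follows that
\begin{equation}\label{eq:exp}
\tau(t,x)=\tau(t,0)\exp\Bigl(-\ii\int_0^xw(t,y)\,\dd y\Bigr),\qquad\Im x\ge0.
\end{equation}
So the entire function $\tau(t,\cdot)$ either vanishes identically or has no
zero in $\overline{\C_+}$.

\subsection{The denominator as a Wronskian}\label{sec:Wronskian}

\begin{lemma}\label{lem:nonzero}
The function $x\mapsto\det\mathbf B(t,x)$ is not identically zero.
\end{lemma}

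\begin{proof}
Put
\[
Q(z):=\prod_{n=1}^N(z-p_n),\qquad W(z):=\frac{E(z)|_{x=0}}{Q(z)},\qquad
\varphi_j(\mu):=\int_{C_j}\ee^{\mu z}W(z)\,\dd z.
\]
The $\varphi_j$ are entire, and $E=\ee^{-\ii x^2/(4t)}\ee^{\ii xz/(2t)}QW$. The
polynomials $Q$ and $Q/(z-p_n)$, $1\le n\le N$, form a basis of the polynomials
of degree at most $N$. Passing to the basis $1,z,\dots,z^N$ gives
\[
\det\mathbf B(t,x)=\kappa\,\ee^{-\ii(N+1)x^2/(4t)}
\det\Bigl[\varphi_j^{(l)}\Bigl(\frac{\ii x}{2t}\Bigr)\Bigr]_{j,l=0}^N
\]
with a constant $\kappa\ne0$. The Wronskian of linearly independent analytic
functions is not identically zero (see, for example, \cite{BD}). It therefore
suffices to show that $\varphi_0,\dots,\varphi_N$ are linearly independent.

We first separate the contours. Let $\gamma_0$ be a simple path in $\Omega$
with the same ends as $C_0$. For non-exceptional $n$, let
$\gamma_n\subset\Omega$ be a thin counterclockwise loop about $\Gamma_n$ alone,
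open at infinity. For exceptional $n$, $W$ is holomorphic in a neighborhood of
$\Gamma_n$, including $p_n$, so such a loop would contribute nothing. In that
case let $\gamma_n$ be $\Gamma_n$ itself, directed toward $p_n$. The $\gamma_j$
can be chosen simple, pairwise disjoint, and contained in a strip
$|\Re(\ee^{-\ii\pi/4}z)|<b$, with rays as their unbounded ends. By Cauchy's
theorem, $C_0$ may be replaced in $\varphi_0$ by $\gamma_0$. Likewise, for
$n\ge1$, $C_n$ may be replaced in $\varphi_n$ by $\gamma_n$ plus the
non-exceptional loops $\gamma_m$ with $1\le m<n$. This change is triangular
with unit diagonal. Hence we only have to prove that
\begin{equation}\label{eq:dependence}
\sum_{j=0}^N\alpha_j\int_{\gamma_j}\ee^{\mu z}W(z)\,\dd z=0
\quad\text{for all }\mu\in\C
\end{equation}
implies $\alpha_0=\dots=\alpha_N=0$.

Assume \eqref{eq:dependence} and consider
\[
K(\zeta):=\sum_{j=0}^N\frac{\alpha_j}{2\pi\ii}\int_{\gamma_j}\frac{W(z)}{z-\zeta}\,\dd z,
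\]
which is holomorphic off the $\gamma_j$. If $\pm\Re(\ee^{-\ii\pi/4}\zeta)>b$,
then $(\zeta-z)^{-1}=\int_0^{\pm\infty\ee^{-\ii\pi/4}}\ee^{\mu(z-\zeta)}\,\dd\mu$
for $z$ in the strip. Fubini's theorem and \eqref{eq:dependence} give $K=0$ in
both of these half-planes. Apart from the interiors of the loops, the complement
of $\bigcup_j\gamma_j$ has two components, one on each side of $\gamma_0$, and
each contains one of the half-planes. So $K=0$ outside the loops.

By the Plemelj formula, the jump of $K$ across $\gamma_j$ is $\alpha_jW$. If
$j=0$ or $j$ is exceptional, then $K$ vanishes on both sides, and $\alpha_j=0$.
If $n$ is non-exceptional, then $K$ has boundary values $\alpha_nW$ from inside
$\gamma_n$. Thus $K=\alpha_nW$ between $\gamma_n$ and $\Gamma_n$, and
$\alpha_nW$ extends holomorphically to $p_n$. If $\alpha_n$ were nonzero, the
residue of $W'/W$ at $p_n$ would be a nonnegative integer. But this residue is
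$-\ii c_n-1$, which is a nonnegative integer precisely when $n$ is exceptional.
Hence $\alpha_n=0$.
\end{proof}

By Lemma~\ref{lem:nonzero} and \eqref{eq:exp}, neither
$\det\overline{\mathbf B}$ nor $\det\mathbf B$ has a zero with $\Im x\ge0$.
Dividing by them in Lemma~\ref{lem:ratio} and in \eqref{eq:tau} gives both
equalities in \eqref{eq:main}. Finally, $u=\Pi u+(\Pi u)^*$ on $\R$ because $u$
is real. Theorem~\ref{thm:main} is proved.

\begin{thebibliography}{99}

\bibitem{ABFS} L.~Abdelouhab, J.~L.~Bona, M.~Felland, and J.-C.~Saut,
\emph{Nonlocal models for nonlinear, dispersive waves},
Phys. D, 40 (1989), pp.~360--392.

\bibitem{AHK} S.~Albeverio and R.~H{\o}egh-Krohn,
\emph{Mathematical Theory of Feynman Path Integrals},
Lecture Notes in Math. 523, Springer, 1976.

\bibitem{Benjamin} T.~B.~Benjamin,
\emph{Internal waves of permanent form in fluids of great depth},
J. Fluid Mech., 29 (1967), pp.~559--592.

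\bibitem{BGGM} E.~Blackstone, L.~Gassot, P.~G\'erard, and P.~D.~Miller,
\emph{The Benjamin-Ono initial-value problem for rational data with application
to long-time asymptotics and scattering},
Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire, doi:10.4171/AIHPC/169;
arXiv:2410.14870.

\bibitem{BK} T.~L.~Bock and M.~D.~Kruskal,
\emph{A two-parameter Miura transformation of the Benjamin-Ono equation},
Phys. Lett. A, 74 (1979), pp.~173--176.

\bibitem{BD} A.~Bostan and P.~Dumas,
\emph{Wronskians and linear independence},
Amer. Math. Monthly, 117 (2010), pp.~722--727.

\bibitem{DK} S.~Yu.~Dobrokhotov and I.~M.~Krichever,
\emph{Multi-phase solutions of the Benjamin-Ono equation and their averaging},
Math. Notes, 49 (1991), pp.~583--594.

\bibitem{GGM1} L.~Gassot, P.~G\'erard, and P.~D.~Miller,
\emph{The Benjamin-Ono equation in the long-time limit: linearized self-similar
universality}, arXiv:2606.02989, 2026.

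\bibitem{GGM2} L.~Gassot, P.~G\'erard, and P.~D.~Miller,
\emph{An explicit formula for the solution of the Benjamin-Ono equation and its
applications}, arXiv:2610.00770, 2026.

\bibitem{Gerard} P.~G\'erard,
\emph{An explicit formula for the Benjamin-Ono equation},
Tunis. J. Math., 5 (2023), pp.~593--603.

\bibitem{Ito} K.~It\^o,
\emph{Generalized uniform complex measures in the Hilbertian metric space with
their application to the Feynman integral},
in Proc. Fifth Berkeley Symp. Math. Statist. Probab., Vol.~II, Part~1,
University of California Press, 1967, pp.~145--161.

\bibitem{MW} P.~D.~Miller and A.~N.~Wetzel,
\emph{Direct scattering for the Benjamin-Ono equation with rational initial
data}, Stud. Appl. Math., 137 (2016), pp.~53--69.

\bibitem{Nakamura} A.~Nakamura,
\emph{B\"acklund transform and conservation laws of the Benjamin-Ono equation},
J. Phys. Soc. Japan, 47 (1979), pp.~1335--1340.

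\bibitem{Ono} H.~Ono,
\emph{Algebraic solitary waves in stratified fluids},
J. Phys. Soc. Japan, 39 (1975), pp.~1082--1091.

\bibitem{Saut} J.-C.~Saut,
\emph{Sur quelques g\'en\'eralisations de l'\'equation de Korteweg-de Vries},
J. Math. Pures Appl., 58 (1979), pp.~21--61.

\end{thebibliography}

\end{document}
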